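\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{argmin}

\title{Second-order correctness of the residual bootstrap\\ for the Adaptive LASSO under the oracle property alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
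Chatterjee and Lahiri [\textit{Ann. Statist.} \textbf{41} (2013) 1232--1259] studied second-order correctness of the residual bootstrap for the studentized Adaptive LASSO (ALASSO). Their argument, like later ones, discards the event that a wrong model is selected, and so needs this event to have probability $o(n^{-1/2})$. We show that no rate is needed. For well-conditioned designs without dominant observations, with up to $n$ covariates and $o(\sqrt n)$ nonzero coefficients of constant order, the oracle property by itself implies that the bootstrap error is $o_p(n^{-1/2})$, uniformly over convex sets. Four moments suffice in place of six, and fewer do not. In fixed dimension, among sparse $\sqrt n$-consistent tunings, the oracle property is also necessary. For coefficients tending to zero we identify the one further condition required, and show that the 2013 theorem fails without it. A separate result allows exponentially many covariates.
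\end{abstract}

\section{Introduction}

Let the observations follow the linear model
\begin{equation}
y_i=x_i^\top\beta+\ep_i,\qquad i=1,\dots,n,
\end{equation}
with nonrandom $x_i\in\R^p$ and i.i.d.\ errors. Given an initial estimator $\tilde\beta$, a penalty $\lambda_n>0$ and a fixed exponent $\gamma>0$, the ALASSO estimator of Zou (2006) is
\begin{equation}\label{alasso}
\hat\beta=\argmin_{u\in\R^p}\ \sum_{i=1}^n(y_i-x_i^\top u)^2+\lambda_n\sum_{j=1}^p\frac{|u_j|}{|\tilde\beta_j|^\gamma}.
\end{equation}
Write $I$ and $\hat I$ for the supports of $\beta$ and $\hat\beta$, and $p_0=|I|$. For fixed $p$ and $\beta$, Zou proved that if
\begin{equation}\label{zou}
\lambda_n/\sqrt n\to0\quad\text{and}\quad\lambda_nn^{(\gamma-1)/2}\to\infty,
\end{equation}
then $\hat\beta$ has the \emph{oracle property}: $\pr(\hat I=I)\to1$, and the nonzero coefficients are estimated with the same normal limit as by least squares on the true model.

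Let $D_n$ be a known $q\times p$ matrix, with $q$ fixed and $\operatorname{tr}(D_nD_n^\top)=O(1)$. Put $T_n=\sqrt nD_n(\hat\beta-\beta)$ and $R_n=T_n/\hat\sigma$, where $\hat\sigma^2$ is the sample variance of the ALASSO residuals. The error of the residual bootstrap is
\[
\Delta_n^*=\sup_{B\in\cC_q}\bigl|\pr_*(R_n^*\in B)-\pr(R_n\in B)\bigr|,
\]
where $\cC_q$ is the class of convex Borel subsets of $\R^q$. The bootstrap is \emph{second-order correct} if $\Delta_n^*=o_p(n^{-1/2})$. Theorem 4.2 of Chatterjee and Lahiri (2013), hereafter CL13, asserts this property under six moments and a version of \eqref{zou} in which both limits hold at polynomial rates. Those rates make $\pr(\hat I\ne I)=o(n^{-1/2})$, so the analysis can be carried out on the true model. The oracle property gives much less. In an orthonormal design with fixed $p$, $\gamma=1$ and $\lambda_n=\log\log n$, for instance, $\pr(\hat I\neq I)$ decays only logarithmically.

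We prove that the bootstrap remains second-order correct in this situation: it reproduces the contribution of the wrong models to within $o_p(n^{-1/2})$. Define
\begin{equation}
\tau_n=\Bigl(\tfrac12\lambda_nn^{(\gamma-1)/2}\Bigr)^{1/(1+\gamma)},\qquad
c_n=\frac{\lambda_n}{n}\Bigl(\sum_{j\in I}|\beta_j|^{-2\gamma-2}\Bigr)^{1/2}.
\end{equation}
The first is the selection threshold on the $\sqrt n$ scale. The second measures how strongly the shrinkage bias depends on $\beta$. Theorem \ref{main} shows that for $p\le n$ and four moments, the conditions $\pr(\hat I=I)\to1$ and $\sqrt nc_n\to0$ imply
\[
\Delta_n^*=O_p\bigl(c_n+n^{-1/2}e^{-c\tau_n^2}+p_0^{1/3}n^{-2/3}\bigr).
\]
When the nonzero coefficients are of constant order, both conditions follow from the oracle property (Corollary \ref{cor}).

We then ask whether anything more can be removed. In fixed dimension \eqref{zou} is necessary as well as sufficient, within the natural range of penalties (Theorem \ref{iff}). Theorem \ref{sharp} shows that the term $c_n$ is attained and cannot be avoided by any method, that the fourth moment is needed, and that the result is false without an eigenvalue condition on the design. The first of these facts also shows that Theorems 4.1 and 4.2 of CL13 need an extra hypothesis when nonzero coefficients tend to zero.

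The proof does not derive an Edgeworth expansion for $R_n$. Instead we show that selection consistency, at any rate, leaves only $n^{o(1)}$ null variables close to being selected, outside an event of probability $O(n^{-10})$. After conditioning on all but a small block of the errors, the ALASSO is then governed by $n^{o(1)}$ linear statistics whose joint law is smooth. This allows us to replace the true errors by bootstrap errors one at a time, although the estimator itself is not smooth.

Section \ref{s2} states the conditions and Section \ref{s3} the main result. Section \ref{s4} treats necessity, Section \ref{s5} allows $p>n$, and Section \ref{s6} contains the proofs.

We close with related work. The oracle property was introduced by Fan and Li (2001). Chatterjee and Lahiri (2010, 2011) showed that the residual bootstrap is inconsistent for the LASSO and consistent for the ALASSO. After CL13, Das, Gregory and Lahiri (2019) proved second-order correctness of a perturbation bootstrap for the ALASSO, with $p_0=o(n^{1/2}(\log n)^{-3/2})$. Das, Chatterjee and Lahiri (2019) treated a large class of penalties and symmetric intervals. For the ALASSO, both papers keep the polynomial rates in \eqref{zou}. Horowitz and Rafi (2023) obtained refinements for SCAD in nonlinear models. We know of no earlier second-order result for the ALASSO in which wrong selection is not negligible at order $n^{-1/2}$. Our two-point lower bounds follow the idea of Leeb and P\"otscher (2006) and P\"otscher and Schneider (2009). Lindeberg's replacement method has been combined with regularization by Bally, Caramellino and Poly (2018), and conditioning on all but a block of observations is a classical device; see Bentkus, G\"otze and van Zwet (1997).

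\section{Preliminaries and the regularity conditions}\label{s2}

\subsection{Theoretical set up}

The design, $p$, $\beta$ and $D=D_n$ may depend on $n$, and the law $F$ of the errors is fixed. Take $I=\{1,\dots,p_0\}$. Let $X$ be the design matrix and partition $A=n^{-1/2}X=(A_1,A_2)$ and $D=(D_1,D_2)$ according to $I$ and $I^c$. Put
\[
C=A^\top A,\quad C_{kl}=A_k^\top A_l,\quad \Sigma=D_1C_{11}^{-1}D_1^\top,\quad
\Pi=A_1C_{11}^{-1}A_1^\top,\quad M=(\Id-\Pi)A_2 .
\]
Except in Section \ref{s5}, $p\le n$ and $\tilde\beta$ is the least squares estimator. A coordinate with $\tilde\beta_j=0$ is set to zero in \eqref{alasso}. Let $\cU$ be the collection of columns of
\[
AC^{-1},\qquad A_1C_{11}^{-1},\qquad A_1C_{11}^{-1}D_1^\top,\qquad M .
\]
These are the weights given to the observations by the full least squares estimates, the oracle estimates, the oracle contrasts and the partial scores of the null variables. Throughout, $\alpha=1/200$.

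\subsection{Conditions}

For some constant $K$ we assume the following.
\begin{enumerate}
\item[(A.1)] The eigenvalues of $C$ and of $\Sigma$ lie in $[K^{-1},K]$.
\item[(A.2)] Every linear combination $a$ of at most $n^\alpha$ members of $\cU$ satisfies $\|a\|_\infty\le Kn^{-1/2+\alpha}\|a\|$.
\item[(A.3)] $1\le p_0<p$, $p_0=o(\sqrt n)$, and $K^{-1}n^{-b}\le|\beta_j|\le K$ for $j\in I$, for some $b\in[0,1/2)$.
\item[(A.4)] $\E\ep_1=0$, $\E\ep_1^2=\sigma^2>0$, $\E\ep_1^4<\infty$, and
$\limsup_{\|t\|\to\infty}|\E e^{\iota(t_1\ep_1+t_2\ep_1^2)}|<1$.
\end{enumerate}

Condition (A.2) says that no observation dominates. Under (A.1) it holds if the covariates are bounded and $p=O(n^{2\alpha})$, since the leverages are then $O(p/n)$. For any $p\le n$ it holds for most designs with a given Gram matrix. Indeed, replace $X$ by $OX$ with $O$ a uniformly distributed orthogonal matrix. Each of the at most $(2n+q)^{n^\alpha}$ subspaces in (A.2) is then uniformly distributed. A given coordinate vector has a projection on it longer than $n^{-1/2+\alpha}$ with probability at most $e^{-cn^{2\alpha}}$, and a union bound applies. In particular, Gaussian designs satisfy (A.2) with probability tending to one.

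The bounds on $\beta_j$ in (A.3) and the Cram\'er condition in (A.4) are those of CL13.

\section{Accuracy of the bootstrap}\label{s3}

\subsection{The residual bootstrap}

Let $\check e_1,\dots,\check e_n$ be the centered ALASSO residuals, so that $\hat\sigma^2=n^{-1}\sum\check e_i^2$. Draw $e_1^*,\dots,e_n^*$ from them with replacement and set $y_i^*=x_i^\top\hat\beta+e_i^*$. Recomputing the initial estimator, the ALASSO and the residual variance from these data, with the same $\lambda_n$, gives $\tilde\beta^*$, $\hat\beta^*$, $\hat\sigma^*$ and $R_n^*=\sqrt nD(\hat\beta^*-\hat\beta)/\hat\sigma^*$. This is the procedure of CL13, without modification.

\subsection{Rate of approximation for $R_n$}

\begin{theorem}\label{main}
Assume \textup{(A.1)--(A.4)}, $\pr(\hat I=I)\to1$ and $\sqrt nc_n\to0$. Then $\tau_n\to\infty$ and, for some $c>0$,
\begin{equation}\label{rate}
\Delta_n^*=O_p\bigl(c_n+n^{-1/2}e^{-c\tau_n^2}+p_0^{1/3}n^{-2/3}\bigr)=o_p(n^{-1/2}).
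\end{equation}
\end{theorem}

In growing dimension, the oracle property means that $\pr(\hat I=I)\to1$ and that
\[
\sqrt n\,d^\top(\hat\beta_I-\beta_I)\big/(\sigma^2d^\top C_{11}^{-1}d)^{1/2}\Rightarrow N(0,1)
\]
for every sequence of unit vectors $d\in\R^{p_0}$.

\begin{corollary}\label{cor}
Assume \textup{(A.1)--(A.4)} with $b=0$. If the ALASSO has the oracle property, then the residual bootstrap is second-order correct.
\end{corollary}

\begin{remark}\label{scope}
The gain over earlier work is in the tuning range, the moment condition and the explicit rate. Our design conditions are not implied by those of CL13, which allow degenerating eigenvalues and put no separate bound on $p_0$. Theorem \ref{high} weakens the design conditions when $\tau_n^2\gg\log(np)$. We do not know whether (A.2) can be reduced to a condition on single members of $\cU$, and we do not claim that the last term of \eqref{rate} is sharp. The bias-corrected pivot of CL13 is not treated here. As with all oracle-type results, nothing is asserted about nonzero coefficients of order $n^{-1/2}$.
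\end{remark}

\section{Necessity of the conditions}\label{s4}

In fixed dimension we consider penalties with $\lambda_n=O(\sqrt n)$, which keep $T_n$ tight, and $\liminf\tau_n>0$, which excludes estimators that are asymptotically equivalent to least squares.

\begin{theorem}\label{iff}
Let $p$ and $\beta$ be fixed with $1\le p_0<p$, let the covariates be bounded, and let $C$ converge to a positive definite matrix. Assume \textup{(A.4)}, $\lambda_n=O(\sqrt n)$ and $\liminf\tau_n>0$. Then $\Delta_n^*=o_p(n^{-1/2})$ for every sequence $D_n$ satisfying \textup{(A.1)} if and only if \eqref{zou} holds.
\end{theorem}

In parts (a) and (b) of the next theorem, $n$ is even, $x_i=(1,(-1)^i)^\top$, $\beta=(\beta_1,0)^\top$ with $\beta_1>0$, $D=(1,0)$, and
\[
\mathcal E_n=\pr_*(R_n^*\le0)-\pr(R_n\le0).
\]

\begin{theorem}\label{sharp}
\textup{(a)} Assume \textup{(A.3)}, \textup{(A.4)}, $\beta_1\to0$, $\tau_n\to\infty$, $\sqrt nc_n\beta_1\to0$ and $n^{3/4}c_n\to\infty$. Then the oracle property holds and $\mathcal E_n/c_n\Rightarrow N(0,\gamma^2/(8\pi))$. For normal errors, no estimator of $\pr(R_n\le0)$ has error $o_p(c_n)$ at both $\beta_1$ and $\beta_1+n^{-1/2}$.

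\textup{(b)} Let $\beta_1=1$, and let $F$ be any centered nonlattice law with a finite third and an infinite fourth moment. For some $\lambda_n$ satisfying \eqref{zou}, $\mathcal E_n$ is not $o_p(n^{-1/2})$.

\textup{(c)} There is a sequence of models with $N(0,\sigma^2)$ errors that satisfies all the hypotheses of Corollary \ref{cor} except the lower bound on the eigenvalues of $C$, and in which no estimator of the law of $R_n$ is second-order correct at both $\sigma=1$ and $\sigma=1+n^{-1/2}$.
\end{theorem}

\begin{remark}
In (a), take normal errors, $\gamma=1$, $\beta_1=n^{-1/4}$ and $\lambda_n=n^{1/8}$. The conditions of Theorems 4.1 and 4.2 of CL13 then hold, with their $a=0$, $b=1/4$ and $\delta=1/8$. But $c_n=n^{-3/8}$, and the events $\{T_n\le0\}$ and $\{R_n\le0\}$ coincide. The bootstrap error for both statistics is therefore of order at least $n^{-3/8}$, so these two theorems do not hold as stated. The reason is that the bias depends on $\beta_1$, which the bootstrap has to estimate. The condition $\sqrt nc_n\to0$ controls this effect.
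\end{remark}

\section{Results for the $p>n$ case}\label{s5}

Now let $p$ and the initial estimator be arbitrary. Put $\Lambda_n=\log(np)$ and let $\eta_n>0$ be the smallest eigenvalue of $C_{11}$. We replace (A.1) and (A.2) by the following conditions, the second of which corresponds to condition (C.7) of CL13.
\begin{enumerate}
\item[(A.5)] The diagonal entries of $C$ and $C_{11}^{-1}$ are at most $K$, and the eigenvalues of $\Sigma$ lie in $[K^{-1},K]$. The entries of $A_1C_{11}^{-1}$, $A_1C_{11}^{-1}D_1^\top$ and $M$ are at most $Kn^{-1/2+\alpha}$ in absolute value, and $\log p\le n^{1/12}$.
\item[(A.6)] $\pr(n\|\tilde\beta-\beta\|^2_\infty>K\Lambda_n)=o(n^{-1/2})$ and $\pr_*(n\|\tilde\beta^*-\hat\beta\|^2_\infty>K\Lambda_n)=o_p(n^{-1/2})$.
\end{enumerate}

\begin{theorem}\label{high}
Assume \textup{(A.3)--(A.6)}, $\tau_n^2/\Lambda_n\to\infty$ and $nc_n^2\Lambda_n/\eta_n\to0$. Then $\Delta_n^*=o_p(n^{-1/2})$.
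\end{theorem}

For polynomially growing $p$, this tuning range contains that of Theorem 5.1 of CL13, which assumes $b=0$. Apart from what (A.6) may require, four moments suffice even for exponentially large $p$. Here wrong selection is negligible. We have not proved the analogue of Corollary \ref{cor} for $p>n$.

\section{Proofs}\label{s6}

\subsection{Notation}

Constants $K,c>0$ may change from line to line, $n$ is large, $\circ$ is the coordinatewise product, and $n^{o(1)}$ denotes a nonrandom bound. Write $\tau=\tau_n$, $r_n=p_0^{1/3}n^{-2/3}$, $\theta=\sqrt n\beta$ and $w(u)=\tau^{1+\gamma}|u|^{-\gamma}$. With $\hat\theta$ and $\tilde\theta$ scaled in the same way, $\hat\theta$ minimizes $\frac12\|y-At\|^2+\sum_jw(\tilde\theta_j)|t_j|$. Multiplying $y,\theta,\tilde\theta$ and $\tau$ by a common positive constant leaves $R_n$ unchanged, so we take $\sigma=1$.

For $x\in\R^n$ let
\[
L(x)=D_1C_{11}^{-1}A_1^\top x,\quad V(x)=M^\top x,\quad z(x)=C^{-1}A^\top x,\quad |x|_\cU=\max_{a\in\cU}|a^\top x| .
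\]
Put $S=M^\top M$ and $\Gamma=D_2-D_1C_{11}^{-1}C_{12}$. Under (A.1), the eigenvalues of $S$ and the lengths of the members of $\cU$ lie in $[K^{-1},K]$, and $\|\Gamma\|_F\le K$. Define
\[
g_0=(\sgn(\theta_j)w(\theta_j))_{j\in I},\qquad \omega=((\tau/|\theta_j|)^{1+\gamma})_{j\in I},\qquad \ell_0=C_{21}C_{11}^{-1}g_0 .
\]
Then $\|\omega\|=c_n/2$, $|\dot w(\theta_j)|=\gamma\omega_j$ and $\|g_0\|\le K\sqrt nc_n$.

\paragraph{The optimality conditions.}
Let $v(x,\tau,\ell)$ be the minimizer of
\[
\tfrac12v^\top Sv-(V(x)+\ell)^\top v+\sum_{j\in I^c}w(z_j(x))|v_j| .
\]
Choose trial signs $\varsigma_j$ for $j\in I$, and put $g=(\varsigma_jw(\tilde\theta_j))_{j\in I}$ and $v=v(\ep,\tau,C_{21}C_{11}^{-1}g)$. By the Karush--Kuhn--Tucker (KKT) conditions, the ALASSO has these signs on $I$ exactly when the vector given by
\begin{equation}\label{kkt}
\hat\theta_{I^c}=v,\qquad\hat\theta_I-\theta_I=C_{11}^{-1}(A_1^\top\ep-g-C_{12}v)
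\end{equation}
has them. In that case \eqref{kkt} is the ALASSO, and
\begin{equation}\label{rep}
T_n=L(\ep)-D_1C_{11}^{-1}g+\Gamma v,\qquad y-A\hat\theta=(\Id-\Pi)\ep+A_1C_{11}^{-1}g-Mv .
\end{equation}

Fix $(x,\tau,\ell)$ with $\|\ell\|\le1$, abbreviate $w_j=w(z_j(x))$, and let
\[
N_u=\{j\in I^c:w_j\le|V_j|+|(Sv)_j|+u\},\qquad\nu=\#\{j\in I^c:w_j\le|V_j|+4\}.
\]
The support of $v$ lies in $N_1$. Multiplying the KKT equation by $v$ gives
\begin{equation}\label{basic}
\|v\|\le K\bigl\|\bigl((|V_j+\ell_j|-w_j)_+\bigr)_{j\in I^c}\bigr\|\le K\nu^{1/2}(1+\|V\|_\infty).
\end{equation}
Each $j\in N_3$ is counted by $\nu$ or has $|(Sv)_j|\ge1$, so $|N_3|\le\nu+\|Sv\|^2$. Hence
\begin{equation}\label{size}
\|v\|^2+|N_3|+\|w_{N_3}\|^2\le K\nu(1+\|V\|_\infty)^4 .
\end{equation}
Let primes refer to a second triple. Subtract the two KKT equations, multiply by $v-v'$, and use the monotonicity of the subdifferential of $|\cdot|$. For any set $N$ containing both supports, this gives
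\begin{equation}\label{stab}
\|v-v'\|\le K\bigl\|\bigl(|V_j-V_j'|+|\ell_j-\ell_j'|+|w_j-w_j'|\bigr)_{j\in N}\bigr\| .
\end{equation}
We write $\hat v(x)$ and $N_u(x)$ for the objects attached to $(x,\tau,\ell_0)$.

\paragraph{Error laws.}
Let $\phi_G(t)=\int e^{\iota(t_1u+t_2u^2)}dG(u)$. Let $\cF_n$ be the class of laws $G$ with mean $0$, variance $1$, fourth moment at most $K_*$, and $|\phi_G(t)|\le1-1/K_*$ for $1\le\|t\|\le n^4$. The constant $K_*$ is so large that $F$ and $N(0,1)$ belong to $\cF_n$. Write $\mu_3(G)$ for the third moment.

A \emph{truncated vector} $\ep$ has independent coordinates $e_i\one(|e_i|\le n^{9/20})$, where the $e_i$ have possibly different laws in $\cF_n$. We write $\pr_G$ and $\E_G$ when all these laws equal $G$. Truncation changes the law of the vector by $O(n^{-4/5})$ in total variation, and the $k$th moment of a coordinate by $O(n^{-9(4-k)/20})$ for $k\le3$. Iterating the inequality $1-|\phi(2t)|^2\le4(1-|\phi(t)|^2)$ shows that, before or after truncation,
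\begin{equation}\label{cramer}
|\phi_G(t)|\le\exp(-c\min\{1,\|t\|^2\}),\qquad\|t\|\le n^4 .
\end{equation}
An event is \emph{negligible} if its probability is $O(n^{-10})$ uniformly over truncated vectors. For $\|a\|_\infty\le Kn^{-1/2+\alpha}$ and $u\ge1$, Bernstein's inequality gives
\begin{equation}\label{bern}
\pr\bigl(|a^\top\ep|>K(\|a\|\sqrt u+n^{-9\alpha}u)\bigr)\le2e^{-u}.
\end{equation}
Thus $|\ep|_\cU\le K\sqrt{\log n}$ outside a negligible event. Bernstein's inequality also gives $2/3\le\|\ep\|^2/n\le3/2$ outside such an event.

\paragraph{A reference statistic.}
Let $\delta=n^{-3}$, and let $(\zeta_0,\zeta)$ be standard normal in $\R\times\R^n$, independent of $\ep$. Define
\[
T^0(x)=L(x)-D_1C_{11}^{-1}g_0+\Gamma\hat v(x),\quad\ep^\delta=\ep+\delta\zeta,\quad
s=\Bigl|\frac{\|\ep\|^2+\delta\zeta_0}{n}\Bigr|^{1/2},\quad R^0=\frac{T^0(\ep^\delta)}{s}.
\]
We shall compare both $R_n$ and $R_n^*$ with $R^0$. Let $\cH_0$ be the span of the columns of $A_1C_{11}^{-1}D_1^\top$, let $\Pi_0$ be the projection on it, and put $z^\perp(x)=z(x-\Pi_0x)$. Let $\cW$ consist of the functions
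\[
1,\qquad\|\hat v(x)\|^2,\qquad z_j^\perp(x)^2\ \ (j\in I),\qquad
\rho_*(x)=\sum_{j\in N_2(x)}\|\Gamma e_j\|^2\sum_{k\in N_2(x)}w(z_k(x))^2,
\]
where $e_j$ is a coordinate vector. These functions and $\hat v$ depend on $x$ only through $x-\Pi_0x$. The standard Gaussian measure on $\R^n$ is denoted by $\pr_\Phi$.

\paragraph{Three known facts.}
\begin{enumerate}
\item[(F1)] A sum of independent centered vectors in $\R^d$, each of norm at most $\epsilon$, can be coupled, for each $u>0$, with a centered Gaussian vector of the same covariance so that the two differ by more than $u$ with probability at most $K_de^{-u/(K_d\epsilon)}$. This is Theorem 1.1 of Zaitsev (1987), combined with Strassen's theorem.
\item[(F2)] If $f$ is $K$-Lipschitz, then $\pr_\Phi(|f-\E_\Phi f|>u)\le2e^{-u^2/(2K^2)}$ (Boucheron, Lugosi and Massart, 2013, Theorem 5.6).
\item[(F3)] For $B\in\cC_q$, the $\eta$-neighborhood $(\partial B)^\eta$ of its boundary has standard Gaussian measure at most $K_q\eta$ (Bhattacharya and Ranga Rao, 1976, Section 3). By translation and scaling, its intersection with any ball of radius $\kappa$ has volume at most $K\eta\kappa^{q-1}$. Also $\E(1+\|Y\|)^2\one\{Y\in(\partial B)^\eta\}\le K\eta$ for $Y\sim N(0,\Sigma)$.
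\end{enumerate}

\subsection{Auxiliary results}

Lemmas \ref{few}--\ref{reduce} assume the hypotheses of Theorem \ref{main}. For $j\in I^c$, let $\psi_j(x)$ be the unique $u<\min\{|V_j(x)|,|z_j(x)|\}$ such that
\[
(|V_j(x)|-u)(|z_j(x)|-u)^\gamma=\tau^{1+\gamma}.
\]
It increases with $|V_j|$ and $|z_j|$, and it increases by $u$ when both increase by $u$. So it is $1$-Lipschitz in $(V_j,z_j)$ for the maximum norm, and
\[
\min\{|V_j|,|z_j|\}-\tau\le\psi_j\le\max\{|V_j|,|z_j|\}-\tau .
\]
Let $\nu_u(x)=\#\{j:\psi_j(x)\ge-u\}$. Then $\nu\le\nu_4$.

\begin{lemma}\label{few}
\textup{(a)} $\tau\to\infty$.

\textup{(b)} There is a sequence $k_n=n^{o(1)}$ such that $\nu_6(\ep)\le k_n$ outside a negligible event. There is a constant $K_0$ such that, if $\tau^2>K_0\log n$, then $\nu_6(\ep)=0$ outside a negligible event.

\textup{(c)} $\E_\Phi\rho(1+\|\hat v\|)^2\le K$ for all $\rho\in\cW$, and $\E_\Phi\rho_*(1+\|\hat v\|)^2\le Ke^{-c\tau^2}$.
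\end{lemma}

\begin{proof}
Define
\[
\Theta_u=\Bigl(\sum_{j\in I^c}(\psi_j+u)_+^2\Bigr)^{1/2},\qquad m(u)=\E_\Phi\Theta_u^2,\qquad\pi_j(u)=\pr_\Phi(\psi_j\ge-u).
\]
We have $\nu_u\le\Theta_{u+1}^2$. The function $\Theta_u$ is $K$-Lipschitz on $\R^n$, so (F2) gives
\begin{equation}\label{gm}
\E_\Phi\Theta_u^{2l}\le K_l(1+m(u))^l,\qquad l\ge1 .
\end{equation}

\emph{Step 1: selection consistency.} Suppose that $\hat I=I$ and $|\ep|_\cU\le\log n$. Then $|\tilde\theta_j|\ge|\theta_j|/2$ on $I$, so $\ell=C_{21}C_{11}^{-1}g$ has norm at most $K\|g_0\|\le1$. The KKT conditions give $|V_j|\le w_j+|\ell_j|$, and hence $\psi_j\le|\ell_j|$, for $j\in I^c$. Therefore
\begin{equation}\label{vsc}
\pr_F(\Theta_0>1)\to0 .
\end{equation}
Under $\pr_\Phi$, $V_j$ and $z_j$ are linear forms, of norms in $[K^{-1},K]$, in a standard planar Gaussian vector $Y$. On at least half of the directions of $Y$, both are at least $c\|Y\|$ in absolute value. Hence
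\begin{equation}\label{low}
\pi_j(u)\ge e^{-K(1+\tau^2)},\qquad u\ge-10 .
\end{equation}
Apply (F1) with $\epsilon=Kn^{-9\alpha}$. Any fixed number of the statistics $a^\top\ep$, $a\in\cU$, can be coupled with their versions under $\pr_\Phi$ to within $1/\log n$, except with probability $e^{-n^c}$. The changes in means and variances caused by truncation are much smaller than this tolerance. If $\tau$ were bounded along a subsequence, \eqref{low} would give $\pr_F(\psi_j>1)\ge c$, contradicting \eqref{vsc}. This proves (a).

\emph{Step 2: regularity in $u$.} Let $|u|\le10$. By \eqref{low}, there is $K_1$ with $\pr(\|Y\|>K_1\tau)\le\pi_j(u)$. On the set $\{\psi_j\ge-u-1/\tau,\ \|Y\|\le K_1\tau\}$, both $|V_j|$ and $|z_j|$ lie in $[c\tau,K\tau]$. Multiplying $Y$ by $1+1/(c\tau^2)$ therefore maps this set into $\{\psi_j\ge-u\}$, and it changes the Gaussian density by a bounded factor. Thus $\pi_j(u+1/\tau)\le K\pi_j(u)$. We also have
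\[
(\psi_j+u+1/\tau)_+^2\le2(\psi_j+u)_+^2+2\tau^{-2}\one\{\psi_j\ge-u-1/\tau\},\qquad
\tau^{-2}\pi_j(u-1/\tau)\le\E_\Phi(\psi_j+u)_+^2 .
\]
It follows that
\begin{equation}\label{reg}
m(u+1/\tau)\le Km(u),\qquad|u|\le9 .
\end{equation}

\emph{Step 3: the number of nearly selected variables.} Suppose first that $\tau^2>K_0\log n$ with $K_0$ large. The upper bound on $\psi_j$ gives $m(8)\le1$, and \eqref{bern} gives $\nu_6(\ep)=0$ outside a negligible event.

Now let $\tau^2\le K_0\log n$, so that $1/\log n\le1/\tau$. Expand $\Theta_u^{2l}$ into at most $n^l$ products, and apply the coupling of Step 1 to each. The exceptional events contribute $o(1)$ in total, since all moments involved are polynomially bounded. So for every truncated vector, fixed $l$ and $|u|\le8$,
\begin{equation}\label{transfer}
\E_\Phi\Theta_{u-1/\tau}^{2l}-1\le\E\Theta_u^{2l}(\ep)\le\E_\Phi\Theta_{u+1/\tau}^{2l}+1 .
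\end{equation}
By \eqref{gm} and \eqref{reg}, $\E_F\Theta_0^2\ge cm(0)-1$ and $\E_F\Theta_0^4\le K(1+m(0))^2$. On the other hand, \eqref{vsc} gives
\[
\E_F\Theta_0^2\le1+\bigl(\pr_F(\Theta_0>1)\,\E_F\Theta_0^4\bigr)^{1/2}\le1+o(1)(1+m(0)).
\]
Hence $m(0)\le K$, and iterating \eqref{reg} yields $m(8)\le e^{K\tau}$. By \eqref{gm} and \eqref{transfer}, $\E\nu_6(\ep)^l\le K_le^{Kl\tau}=n^{o(1)}$ for each $l$. By Markov's inequality, $\{\nu_6(\ep)>n^\eta\}$ has probability at most $n^{-10}$ for each fixed $\eta>0$ and all large $n$. Letting $\eta$ decrease slowly proves (b).

\emph{Step 4: Gaussian bounds.} In both cases $m(0)\le K$ and $m(8)\le e^{K\tau}$. Since $m(0)\ge\sum_j\pi_j(-1)$, \eqref{low} gives $|I^c|\le e^{K\tau^2}$. So under $\pr_\Phi$ the ratio $\|V\|_\infty/\tau$ has bounded moments of all orders, and it exceeds a large constant with probability at most $e^{-\tau^2}$.

If $\psi_j>0$, then $w_j=(|V_j|-\psi_j)(1-\psi_j/|z_j|)^\gamma$ and $|V_j|/|z_j|\le(|V_j|/\tau)^{1+1/\gamma}$. If $\psi_j\le0$, then $|V_j|\le w_j$. Together with \eqref{basic}, these facts give
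\[
\|\hat v\|\le K+K\Theta_0(1+\|V\|_\infty/\tau)^{1+1/\gamma}.
\]
Thus $\|\hat v\|$ has bounded moments of all orders, and by (F2), $\pr_\Phi(\|S\hat v\|>\tau/3)\le Ke^{-c\tau^2}$.

If $j\in N_2$, then $|z_j|\ge\tau$, or $|V_j|\ge\tau/3$, or $\|S\hat v\|>\tau/3$. Hence $\pr_\Phi(j\in N_2)\le Ke^{-c\tau^2}$ for every $j$. By \eqref{size} and \eqref{gm}, each fixed moment of $\|w_{N_2}\|$ is at most $e^{K\tau}$. H\"older's inequality and $\sum_j\|\Gamma e_j\|^2\le K$ now give (c).
\end{proof}

Call $x$ \emph{regular} if $|x|_\cU\le\log n$ and $\nu_5(x)\le k_n$. Outside a negligible event, every $x$ with $|x-\ep|_\cU\le1$ is regular.

\begin{lemma}\label{local}
Let $x$ be regular, and suppose that $|x'-x|_\cU$, $|\tau'/\tau-1|$ and $\|\ell'-\ell_0\|$ are at most $n^{-\alpha/2}$. Let $v'$ and $N_u'$ be attached to $(x',\tau',\ell')$. Then $\|v'\|$, $|N_3'|$ and $\|w'_{N_3'}\|$ are at most $n^{o(1)}$, $N_1'\subset N_2(x)$, $N_2'\subset N_3(x)$, and
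\begin{equation}\label{pert}
\|\Gamma(v'-\hat v(x))\|\le K\|\ell'-\ell_0\|+K|\tau'/\tau-1|\,\rho_*(x)^{1/2}+n^{o(1)}|x'-x|_\cU .
\end{equation}
In particular, for $|x'-x|_\cU\le n^{-\alpha/2}$, both $\hat v(x')$ and $\rho_*(x')$ are functions of $(V_j(x'),z_j(x'))_{j\in N_3(x)}$.
\end{lemma}

\begin{proof}
Suppose that $w_j'\le|V_j'|+4$, that is, $(|V_j'|+4)|z_j'|^\gamma\ge\tau'^{1+\gamma}$. Since $|V_j|+5\ge(|V_j'|+4)(1+1/(4\log n))$, we get $\psi_j(x)\ge-5$. So $\nu'\le k_n$, and \eqref{size} gives the size bounds, for both triples.

For $j\in N_3(x)\cup N_3'$, one of $w_j,w_j'$ is at most $n^{o(1)}$. As $\tau,\tau'\ge1$, the corresponding $|z_j|$ or $|z_j'|$ is at least $n^{-o(1)}$. Hence
\[
|w_j'-w_j|\le Kw_j|\tau'/\tau-1|+n^{o(1)}|x'-x|_\cU\le n^{-\alpha/2+o(1)} .
\]
By \eqref{stab}, $\|v'-\hat v(x)\|=o(1)$, which gives the two inclusions. Both supports lie in $N_2(x)$. So \eqref{stab} with $N=N_2(x)$ gives \eqref{pert}, because only the columns of $\Gamma$ in $N_2(x)$ act on $v'-\hat v(x)$.

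For the last claim, $\hat v(x')$ is the minimizer among vectors supported on $N_3(x)$, and $N_2(x')\subset N_3(x)$.
\end{proof}

For $J\subset\{1,\dots,n\}$, let $\ep_J$ be $\ep$ with the coordinates outside $J$ set to zero.

\begin{lemma}\label{block}
There is a set $J$ with $|J|\le2n^{1-4\alpha}$ and the following property. Let $\cH$ be spanned by at most $n^\alpha$ members of $\cU$, let $J'$ be $J$ with at most one index removed, and let $\ep$ be a truncated vector. The density $f$ on $\cH\times\R$ of
\[
\bigl(\Pi_\cH(\ep_{J'}+\delta\zeta),\ \|\ep_{J'}\|^2+\delta\zeta_0\bigr)
\]
satisfies $\|\partial_{a_1}\cdots\partial_{a_l}f\|_{L^1}\le Kn^{3\alpha l}$ for all $l\le4$ and all unit vectors $a_1,\dots,a_l\in\cH$.
\end{lemma}

\begin{proof}
Put each index in $J$ independently with probability $n^{-4\alpha}$. For a unit vector $a$ in one of the subspaces, (A.2) and Bernstein's inequality show that $|n^{4\alpha}\|a_J\|^2-1|\le1/4$ except with probability $2\exp(-cn^{1-6\alpha})$. Take a union bound over $\frac14$-nets of all the unit spheres, which have $e^{Kn^\alpha\log n}$ points in total. We obtain a set $J$ of the stated size with $\|a_J\|^2\ge\frac12n^{-4\alpha}\|a\|^2$ for all $\cH$ and $a\in\cH$. By (A.2) the same holds for $J'$, with $\frac13$ in place of $\frac12$.

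For $t\in\cH$ with $\|t\|\ge n^{3\alpha}$,
\[
\sum_{i\in J'}\min\{1,t_i^2\}\ge\frac{\|t_{J'}\|^2}{\max\{1,\|t\|_\infty^2\}}\ge cn^{-4\alpha}\min\{\|t\|^2,n^{1-2\alpha}\}\ge cn^{2\alpha}.
\]
Use \eqref{cramer} when $\|(t,t_0)\|\le n^4$, and the Gaussian factor otherwise. This gives
\[
|\hat f(t,t_0)|\le\exp\bigl(-cn^{2\alpha}-\delta^2\|(t,t_0)\|^2/4\bigr),\qquad\|t\|\ge n^{3\alpha}.
\]

Fix a unit vector $a\in\cH$ and a Schwartz function $\chi$ on $\R$ with $\hat\chi=1$ on $[-1,1]$. Let $f_1$ be the convolution of $f$, along $a$, with $n^{3\alpha}\chi(n^{3\alpha}\cdot)$. Then $\|\partial_a^lf_1\|_{L^1}\le Kn^{3\alpha l}$. The transform of $f-f_1$ vanishes for $\|t\|\le n^{3\alpha}$, so Fourier inversion gives
\[
\|\partial_a^l(f-f_1)\|_\infty\le\exp(-cn^{2\alpha}+Kn^\alpha\log n).
\]
The ball of radius $n^3$ in $\cH\times\R$ has volume at most $e^{Kn^\alpha\log n}$, so the integral of $|\partial_a^l(f-f_1)|$ over it is $o(1)$. The integral of $|\partial_a^lf|$ outside that ball is also $o(1)$, since $f$ is the $N(0,\delta^2\Id)$ density convolved with a law on the ball of radius $2n^2$. This bounds $\partial_a^lf$, and polarization gives the mixed derivatives.
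\end{proof}

The next lemma is the main step. It requires no smoothness of the test function.

\begin{lemma}\label{swap}
Let $\rho\in\cW$, $\bar\rho=\min\{\rho(\ep^\delta),n^\alpha\}$, and let $h:\R^q\to[0,1]$ be Borel. Put $\bar K=K$ if $\rho=1$, and $\bar K=Kn^\alpha$ otherwise. For $G,G'\in\cF_n$ and $\|t'\|\le1$,
\begin{align}
|\E_G\bar\rho h(R^0)-\E_{G'}\bar\rho h(R^0)|&\le\bar K\bigl(n^{-0.44}|\mu_3(G)-\mu_3(G')|+n^{-4/5}\bigr),\label{sw1}\\
|\E_G\bar\rho\{h(R^0+t')+h(R^0-t')-2h(R^0)\}|&\le\bar K\bigl(n^{6\alpha}\|t'\|^2+n^{-10}\bigr).\label{sw2}
\end{align}
\end{lemma}

\begin{proof}
Let $\ep$ be any truncated vector, fix $i$, and put $J'=J\setminus\{i\}$. Write $\ep^\delta=x_0+x_1+\ep_ie_i$, where $x_1=\ep_{J'}+\delta\zeta$ and $x_0$ contains the coordinates of $\ep$ outside $J\cup\{i\}$. Let $Q=\|\ep\|^2-\ep_i^2+\delta\zeta_0$.

For $a\in\cU$ we have $\|a_J\|\le Kn^{-\alpha}$. So by \eqref{bern}, outside a negligible event that does not involve $\ep_i$,
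\begin{equation}\label{good}
x_0\text{ is regular},\qquad|x_1|_\cU\le\tfrac12n^{-\alpha/2},\qquad n/2\le Q\le2n .
\end{equation}
Also $|ue_i|_\cU\le\frac12n^{-\alpha/2}$ whenever $|u|\le n^{9/20}$.

Condition on a regular $x_0$. Let $\cH$ be spanned by $\cH_0$, the vectors defining $V_j$ and $z_j$ for $j\in N_3(x_0)$, and the vector defining $z_k$ if $\rho=(z_k^\perp)^2$. This uses $n^{o(1)}$ members of $\cU$. Write $\cH=\cH_0\oplus\cH_1$ orthogonally, and let $\Pi_1$ be the projection on $\cH_1$. By Lemma \ref{local} there are Borel functions $\Psi$ and $\rho_0$ on $\cH_1$, with $0\le\rho_0\le\bar K$, such that on \eqref{good}
\[
T^0(\ep^\delta)=L(\ep^\delta)+\Psi(\Pi_1\ep^\delta),\qquad\bar\rho=\rho_0(\Pi_1\ep^\delta),\qquad\|R^0\|\le n^{o(1)} .
\]
Let $f$ be the conditional density of $(L(x_0+x_1),\Pi_1(x_0+x_1),Q)$. The map $L:\cH_0\to\R^q$ and its inverse are bounded, so $f$ obeys the bounds of Lemma \ref{block}. With $s_u=((Q+u^2)/n)^{1/2}$, define
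\[
H(u,t')=\int h(t)\rho_0(y)\,f\bigl(s_u(t-t')-\Psi(y)-uL(e_i),\ y-u\Pi_1e_i,\ Q\bigr)\,s_u^q\,dt\,dy\,dQ,
\]
where the integral is over $\|t\|\le n^\alpha$, $y\in\cH_1$ and $n/2\le Q\le2n$. A change of variables shows that, uniformly in $|u|\le n^{9/20}$ and $\|t'\|\le1$,
\begin{equation}\label{cond}
\E[\bar\rho h(R^0+t')\mid\ep_i=u]=\E[H(u,t');\ x_0\text{ regular}]+O(\bar Kn^{-10}).
\end{equation}

In $H$, the variables $u$ and $t'$ occur only in $f$ and $s_u$. We have $|\partial_u^ls_u|\le Kn^{-l/2}$, and (A.2) gives $\|L(e_i)\|+\|\Pi_1e_i\|\le Kn^{-1/2+\alpha}$. Differentiate under the integral, expand the derivatives in the first argument of $f$ in its $q$ coordinates, and undo the change of variables. Lemma \ref{block} gives
\[
|\partial_u^lH|\le\bar Kn^{(-1/2+4\alpha)l}=\bar Kn^{-0.48l}\quad(l\le4),\qquad\|\nabla^2_{t'}H\|\le\bar Kn^{6\alpha}.
\]
The second bound and \eqref{cond} imply \eqref{sw2}.

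For \eqref{sw1}, change the laws of the coordinates from $G$ to $G'$ one at a time. At step $i$, expand \eqref{cond} at $u=0$ to third order, with a fourth-order remainder. The first two moments of the truncated laws differ by $O(n^{-1.35})$ and $O(n^{-0.9})$. So each step costs at most
\[
\bar K\bigl\{n^{-0.48-1.35}+n^{-0.96-0.9}+n^{-1.44}(|\mu_3(G)-\mu_3(G')|+n^{-0.45})+n^{-1.92}\bigr\}.
\]
Summing over the $n$ steps proves \eqref{sw1}.
\end{proof}

Put $e(\rho_*)=e^{-c\tau^2}+n^{-0.03}$, with $c$ from Lemma \ref{few}(c), and $e(\rho)=1$ for the other members of $\cW$.

\begin{lemma}\label{anti}
Let $G\in\cF_n$, $\rho_k\in\cW$ and $d_k\ge0$, with $0<\sum_kd_k\le K/n$. Suppose that a random vector $R$ satisfies
\[
\|R-R^0\|^2\le(1+\|R^0\|)^2\sum_kd_k\rho_k(\ep^\delta)
\]
outside an event of $\pr_G$-probability $\varpi$. Then
\[
\sup_{B\in\cC_q}|\pr_G(R\in B)-\pr_G(R^0\in B)|\le\varpi+K\Bigl(\sum_kd_ke(\rho_k)\Bigr)^{1/2}+Kn^{-0.73}.
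\]
\end{lemma}

\begin{proof}
Let $\kappa=n^{-2/5}$ and $\Omega(t)=\min\{(1+\|t\|)^2,n^\alpha\}$. For $\rho\in\cW$, put
\[
W_G(\eta)=\E_G\,\bar\rho\,\Omega(R^0)\one\{R^0\in(\partial B)^\eta\}.
\]
First let $G=N(0,1)$. Then the law of $\ep^\delta$ is within $O(n^{-5})$ of $\pr_\Phi$ in total variation. Outside a negligible event, $|s-1|\le n^{-1/2}\log n$, and so $\|R^0-T^0(\ep^\delta)\|\le\kappa$. Under $\pr_\Phi$, $L(x)\sim N(0,\Sigma)$ is independent of $(\rho,\hat v)$. Hence (F3) gives
\[
W_{N(0,1)}(2\kappa)\le K\kappa\,\E_\Phi\rho(1+\|\hat v\|)^2+O(n^{-4}).
\]
By \eqref{sw1}, passing to a general $G$ costs at most $Kn^{2\alpha-0.44}=K\kappa n^{-0.03}$. With Lemma \ref{few}(c), we get $W_G(2\kappa)\le K\kappa e(\rho)$.

Now let $\eta\le\kappa$. Apply \eqref{sw2} to $h=n^{-\alpha}\Omega\one_{(\partial B)^\eta}$, and average over $t'$ in the ball of radius $\kappa$. By (F3), the average of $h(t+t')$ is at most $K(\eta/\kappa)n^{-\alpha}\Omega(t)\one\{t\in(\partial B)^{2\kappa}\}$. Therefore
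\begin{equation}\label{fine}
W_G(\eta)\le K(\eta/\kappa)W_G(2\kappa)+Kn^{8\alpha}\kappa^2\le K\eta\,e(\rho)+Kn^{-0.76}.
\end{equation}

Put $Z^2=\Omega(R^0)\sum_kd_k\bar\rho_k$ and $a^2=\sum_kd_ke(\rho_k)$. Both $Z$ and $a$ are at most $\kappa/2$. Outside a negligible event, none of the caps at $n^\alpha$ is active. So, apart from probability $\varpi+O(n^{-10})$, the events $\{R\in B\}$ and $\{R^0\in B\}$ differ only when $\operatorname{dist}(R^0,\partial B)\le Z$. Split this event according to whether $Z\le a$ or $2^la<Z\le2^{l+1}a$ for some $l\ge0$. By \eqref{fine}, its probability is at most
\[
Ka+Kn^{-0.76}+K\sum_{l\ge0}\frac{2^{l+1}a\cdot a^2+n^{-0.76}\sum_kd_k}{(2^la)^2}\le Ka+Kn^{-0.73},
\]
where we used $a^2\ge n^{-0.03}\sum_kd_k$.
\end{proof}

\begin{lemma}\label{reduce}
Fix $K'$. Let $\theta'$ have support $I$, let $\tau'>0$, and let $g_0'$ be $g_0$ computed from $(\theta',\tau')$. Suppose that
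\[
\tfrac12\le\theta_j'/\theta_j\le2\ \ (j\in I),\qquad|\tau'/\tau-1|\le K'n^{-1/2},\qquad\|g_0'-g_0\|\le K'c_n .
\]
Let $R'=T'/\hat\sigma'$ be the statistic $R_n$ for the model $y=A\theta'+\ep$ with threshold $\tau'$. Then, uniformly in $G\in\cF_n$,
\[
\sup_{B\in\cC_q}|\pr_G(R'\in B)-\pr_G(R^0\in B)|\le K\bigl(c_n+n^{-1/2}e^{-c\tau^2}+r_n\bigr),
\]
where $K$ may depend on $K'$ but $c$ does not.
\end{lemma}

\begin{proof}
Outside a negligible event, $\ep^\delta$ is regular, $|\ep^\delta-\ep|_\cU\le n^{-2}$ and $|\ep|_\cU\le\log n$. Form $g'$ with the signs of $\theta_I$. By (A.3), $|\theta_j|\ge cn^{1/2-b}$ on $I$, so the mean value theorem gives
\[
\|g'-g_0\|\le Kc_n+K\|\omega\circ z_I(\ep)\|\le Kc_n\log n .
\]
Lemma \ref{local} applies with $x=\ep^\delta$, $x'=\ep$ and $\ell'=C_{21}C_{11}^{-1}g'$. The right side of the second equation in \eqref{kkt} therefore has maximum norm at most $n^{o(1)}$. So the trial signs are correct and \eqref{rep} holds. By \eqref{pert},
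\[
\|T'-T^0(\ep^\delta)\|\le K\bigl(c_n+\|\omega\circ z_I(\ep)\|+n^{-1/2}\rho_*(\ep^\delta)^{1/2}+n^{-1}\bigr).
\]

By \eqref{rep}, the residual sum of squares equals
\[
\|\ep\|^2-\|\Pi\ep\|^2-2V^\top v'+\|Mv'\|^2+g'^\top C_{11}^{-1}g',
\]
and the last three terms are at most $n^{o(1)}$ in absolute value. The residual vector is within $\|\Pi\ep\|+n^{o(1)}$ of $\ep$, and $n\bar\ep^2\le\log^2n$ outside a negligible event. Hence
\[
|\hat\sigma'^2-s^2|\le K(\|\Pi\ep\|^2+n^{o(1)})/n .
\]
The quadratic form $\|\Pi\ep\|^2$ has mean and variance $O(p_0)$, and $p_0\le nr_n$. By Chebyshev's inequality, it exceeds $Knr_n$ with probability at most $Kp_0/(nr_n)^2=Kr_n$. So $|\hat\sigma'-s|\le Kr_n$ outside an event of probability $Kr_n$.

Finally, at $x=\ep^\delta$ we have $|z_j|\le|z_j^\perp|+K\|L\|$ and $\|L\|\le K(1+\|R^0\|+\|\hat v\|)$. Combining these bounds, outside an event of probability $Kr_n$,
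\[
\|R'-R^0\|^2\le K(1+\|R^0\|)^2\Bigl\{r_n^2+c_n^2(1+\|\hat v\|^2)+\sum_{j\in I}\omega_j^2(z_j^\perp)^2+n^{-1}\rho_*\Bigr\}.
\]
Now apply Lemma \ref{anti}. If $\tau^2>K_0\log n$, the term with $\rho_*$ can be omitted, by Lemma \ref{few}(b) and \eqref{size}. Otherwise $n^{-0.03}\le e^{-c\tau^2}$ for a small $c$.
\end{proof}

Let $\hat G$ be the empirical law of the standardized residuals $\check e_i/\hat\sigma$.

\begin{lemma}\label{resid}
Assume \textup{(A.4)} and $p_0=o(\sqrt n)$. Suppose that, with probability tending to one, $\check e=\ep-m$, where $m$ lies in the span of the constant vector and the columns of $A_1$, and that $\|m\|^2=O_p(p_0)$. Then $\hat\sigma=1+O_p(n^{-1/2})$ and $\mu_3(\hat G)-\mu_3(F)=O_p(n^{-1/4})$. Moreover $\pr(\hat G\in\cF_n)\to1$ for a suitable $K_*$.
\end{lemma}

\begin{proof}
Here $\ep$ is not truncated. Its projection on the span has squared length $O_p(p_0)$, so $\|\check e\|^2=\|\ep\|^2+O_p(p_0)$. This gives the first claim. Since $\|m\|_4\le\|m\|=o_p(n^{1/4})$, the fourth moment of $\hat G$ converges to that of $F$. Also
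\[
n^{-1}\sum_i|\check e_i^3-\ep_i^3|\le Kn^{-1}\|m\|(\|\ep\|_4^2+\|\check e\|_4^2)=O_p((p_0/n)^{1/2}).
\]
The Marcinkiewicz--Zygmund law, applied to $\ep_1^3\in L^{4/3}$, gives $n^{-1}\sum\ep_i^3-\mu_3(F)=o_p(n^{-1/4})$. This proves the second claim.

Now fix $m$ with $\|m\|^2\le n/2$, and $t$ with $\|t\|\ge1/2$. The variable $\exp\{\iota t_1(\ep_i-m_i)+\iota t_2(\ep_i-m_i)^2\}$ has a mean of modulus $|\phi_F(t_1-2m_it_2,t_2)|$. For at least half of the indices $|m_i|\le1$. For these the argument of $\phi_F$ has norm at least $1/6$, so the modulus is at most $1-c$. By Hoeffding's inequality, the average of these variables over $i$ has modulus at most $1-c/4$, except with probability $4e^{-c'n}$.

On $\{\|\ep\|_\infty\le n\}$ and for $\|t\|\le2n^4$, this average is $n^K$-Lipschitz in $(m,t)$. A net of $n^{K(p_0+3)}=e^{o(n)}$ points therefore makes the bound uniform, with $c/8$ in place of $c/4$. Rescaling by $\hat\sigma$ completes the proof.
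\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
With probability tending to one, \eqref{kkt} and \eqref{rep} hold with $v=0$ and $\|g\|\le K\|g_0\|\to0$. So Lemma \ref{resid} applies. Also
\[
\|\hat\theta_I-\theta_I\|_\infty=O_p(\log n),\qquad\|\omega\circ(\hat\theta_I-\theta_I)\|=O_p(c_n),
\]
the latter because the coordinates of $C_{11}^{-1}A_1^\top\ep$ have bounded variances.

Divide the bootstrap data by $\hat\sigma$. Conditionally on the sample, $R_n^*$ is then the statistic $R'$ of Lemma \ref{reduce}, with error law $\hat G$, $\theta'=\hat\theta/\hat\sigma$ and $\tau'=\tau/\hat\sigma$. The coordinates of $g_0'$ are $\sgn(\theta_j)w(\hat\theta_j)/\hat\sigma$, so
\[
\|g_0'-g_0\|=O_p(c_n)+O_p(n^{-1/2})\|g_0\|=O_p(c_n).
\]
Thus the hypotheses of that lemma hold with probability arbitrarily close to one when $K'$ is large.

Apply Lemma \ref{reduce} to $(F,\theta,\tau)$ and to $(\hat G,\theta',\tau')$. Compare the two laws of $R^0$ by \eqref{sw1}, with $\rho=1$ and $h=\one_B$; by Lemma \ref{resid} they differ by $O_p(n^{-0.69})$. Truncation costs a further $O(n^{-4/5})$. Both errors are $O_p(r_n)$, which proves \eqref{rate}.
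\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $b=0$, we have $\sqrt nc_n\le K\|g_0\|$, so it suffices to show that $\|g_0\|\to0$. The oracle property along coordinate vectors gives $\max_{j\in I}\pr(\sgn\hat\theta_j\ne\sgn\theta_j)\to0$. Also $\max_{j\in I}|\tilde\theta_j/\theta_j-1|=o_p(1)$. Hence $g_0^\top g=(1+o_p(1))\|g_0\|^2$. For $d=C_{11}g_0/\|C_{11}g_0\|$, \eqref{kkt} gives
\[
d^\top(\hat\theta_I-\theta_I)=d^\top C_{11}^{-1}A_1^\top\ep-(1+o_p(1))\|g_0\|^2/\|C_{11}g_0\| .
\]
The first term on the right has mean zero and bounded variance. Thus it is tight, and all its limit laws have mean zero. The same is true of the limit laws of the left side, by the oracle property. So $\|g_0\|^2/\|C_{11}g_0\|\to0$, and (A.1) finishes the proof.
\end{proof}

In the next two proofs, $\Phi$ and $\varphi$ are the standard normal distribution function and density. We use the classical one-term expansion. If $\|a\|=1$, $\|a\|_\infty\le Kn^{-1/2}$ and the $\ep_i$ are i.i.d.\ with law $G$, then uniformly in $u$ and $G\in\cF_n$,
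\begin{equation}\label{edge}
\pr(a^\top\ep\le u)=\Phi(u)+\tfrac16\mu_3(G)\sum_ia_i^3\,(1-u^2)\varphi(u)+O(n^{-1}).
\end{equation}
This follows as in Feller (1971, Chapter XVI) from Esseen's inequality with cut-off $n$, using Taylor's expansion at frequencies up to $c\sqrt n$ and \eqref{cramer} beyond.

\begin{proof}[Proof of Theorem \ref{iff}]
Under \eqref{zou}, $\sqrt nc_n\to0$, and $\pr(\hat I=I)\to1$ by Theorem 2 of Zou (2006). So Theorem \ref{main} applies. If \eqref{zou} fails, one of the following cases occurs along a subsequence.

\emph{Case 1: $\lambda_n/\sqrt n\to\lambda_0\in(0,\infty)$.} Assume without loss of generality that $\beta_1>0$, and take $D=e_1^\top C$. Now $g_0$ is bounded and $\tau$ grows polynomially. So outside a negligible event, \eqref{kkt} holds with $v=0$ and the true signs, and
\[
T_n=(Ae_1)^\top\ep-w(\theta_1+z_1(\ep))=a^\top\ep-w(\theta_1)+O(n^{-1}\log^2n),
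\]
where $a=Ae_1-\dot w(\theta_1)AC^{-1}e_1$. Lemma \ref{resid} applies, and $\dot w(\hat\theta_1)=\dot w(\theta_1)+O_p(n^{-1})$. So the same representation holds for the bootstrap data divided by $\hat\sigma$, with $w(\hat\theta_1)/\hat\sigma$ in place of $w(\theta_1)$. Put $u_0=\lim w(\theta_1)/\|a\|>0$. By \eqref{edge},
\[
\sqrt n\{\pr_*(R_n^*\le0)-\pr(R_n\le0)\}=-u_0\varphi(u_0)\{\gamma(\hat\theta_1-\theta_1)/\beta_1+\sqrt n(\hat\sigma-1)\}+o_p(1).
\]
Up to a constant and an $o_p(1)$ term, the expression in braces on the right is
\[
n^{-1/2}\sum_i\{h_i\ep_i+(\ep_i^2-1)/2\}
\]
with bounded nonrandom $h_i$. Cram\'er's condition makes the covariance matrix of $(\ep_1,\ep_1^2)$ nonsingular, so the variances of the summands are bounded away from zero. By Lindeberg's theorem, the expression in braces is not $o_p(1)$.

\emph{Case 2: $\tau\to\tau_0\in(0,\infty)$.} Take $D_1=e_1^\top$, and choose $D_2$ so that $\Gamma$ picks out one null coordinate $j$. Let $S$, $\Sigma$ and $w$ now denote their limits, let $Y\sim N(0,S^{-1})$, and put
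\[
\mathcal V(z)=\argmin_v\ \tfrac12(v-z)^\top S(v-z)+\sum_kw(z_k)|v_k| .
\]
Let $\mu_h$ be the law of $\mathcal V_j(h+Y)-h_j$.

Consider any sequence of models with standardized errors having bounded fourth moments, with $\tau'\to\tau_0$, $\theta'_{I^c}\to h$, and $|\theta_k'|\to\infty$ for $k\in I$. There $g\to0$ in probability, and \eqref{rep} holds with $v-\theta'_{I^c}$ in place of $v$, where $v$ is computed from $\ep+A_2\theta'_{I^c}$. The central limit theorem and the continuity in \eqref{stab} show that $R'\Rightarrow N(0,\Sigma)*\mu_h$.

This applies to the sample with $h=0$, where also $\hat\theta_{I^c}\Rightarrow\mathcal V(Y)$. It applies to the bootstrap as well, because the residual vector is within $O_p(1)$ of $\ep$. Since the Gaussian characteristic function has no zeros, $\Delta_n^*=o_p(1)$ would force $\mu_{\mathcal V(Y)}=\mu_0$ almost surely.

But $\mu_0$ has an atom at zero, since $\mathcal V$ vanishes near the origin. On the other hand, $\|\mathcal V(z)-z\|\le K\|(w(z_k))_k\|$, so $\mu_h$ tends to a normal law as $\min_k|h_k|\to\infty$. Hence $\mu_h\neq\mu_0$ when $\min_k|h_k|$ is large, and $\mathcal V(Y)$ lies in that region with positive probability. The bootstrap is therefore inconsistent.
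\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In (a) and (b) the design is orthonormal, so $\hat\theta_k=\sgn(\tilde\theta_k)(|\tilde\theta_k|-w(\tilde\theta_k))_+$. For $\vartheta>0$, let $u(\vartheta)$ be the positive root of $u=w(\vartheta+u)$. Then
\[
\{R_n\le0\}=\{\sqrt n\bar\ep\le u(\theta_1)\},\qquad\{R_n^*\le0\}=\{\sqrt n\bar e^*\le u(\hat\theta_1)\},
\]
the second provided that $\hat\theta_1>0$. In both parts, $\tau\to\infty$ and $w(\theta_1)=\sqrt nc_n\beta_1/2\to0$. This gives the oracle property and $\hat\theta_1-\theta_1=\sqrt n\bar\ep+o_p(1)$. With probability tending to one, $\hat\theta_2=0$, and then $\check e_i=\ep_i-\bar\ep$. Uniformly for $|\vartheta-\theta_1|\le\log n$, we have $u(\vartheta)\sim w(\theta_1)$ and $\dot u(\vartheta)\sim-\gamma c_n/2$.

(a) Here $u(\hat\theta_1)(\hat\sigma^{-1}-1)=O_p(c_n\beta_1)=o_p(c_n)$. By \eqref{edge} and Lemma \ref{resid},
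\[
\mathcal E_n=(\varphi(0)+o_p(1))\{u(\hat\theta_1)/\hat\sigma-u(\theta_1)\}+O_p(n^{-3/4})=-\tfrac12\varphi(0)\gamma c_n\sqrt n\bar\ep+o_p(c_n).
\]
This gives the limit law. For normal errors, $\pr(R_n\le0)=\Phi(u(\theta_1))$, which changes by an amount of exact order $c_n$ when $\theta_1$ increases by one. The two models are contiguous, so no estimator is within $o_p(c_n)$ of both values.

(b) For a nonlattice law with three moments, the one-term expansion of $\sqrt n\bar\ep$ holds with remainder $o(n^{-1/2})$ (Feller, 1971, Section XVI.4). The same expansion holds almost surely for the standardized bootstrap mean (Singh, 1981, Theorem 1). Take $\lambda_n=\epsilon_n\sqrt n$ with $1/\log n\le\epsilon_n\to0$, so that \eqref{zou} holds and $c_n=o(n^{-1/2})$. Then
\[
\mathcal E_n=-\tfrac12(\varphi(0)+o_p(1))\,\epsilon_n(s_n-1)+o_p(n^{-1/2}),
\]
where $s_n^2=n^{-1}\sum\ep_i^2-\bar\ep^2$. Centered i.i.d.\ sums divided by $\sqrt n$ are tight only if the variance is finite. So $\sqrt n(s_n-1)$ is not tight. If $\epsilon_n$ tends to zero slowly enough, $\epsilon_n\sqrt n(s_n-1)$ is therefore not $o_p(1)$.

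(c) Let $\gamma=1$, $k=\lfloor n/2\rfloor$, $p=k+1$ and
\[
\beta=e_1,\qquad C=\operatorname{diag}(1,n^{-6},\dots,n^{-6}),\qquad D=(1,k^{-1/2},\dots,k^{-1/2}).
\]
Choose a design with this Gram matrix that satisfies (A.2), as in Section \ref{s2}. Let $\tau$ be the larger root of $2k(1-\Phi(\tau))=1/\tau$. Then $\tau\sim\sqrt{2\log n}$ and $k\varphi(\tau)\to1/2$. For $j\ge2$,
\[
\hat\theta_j=n^3\chi(Y_j),\qquad\chi(u)=\sgn(u)(|u|-\tau^2/|u|)_+,
\]
with i.i.d.\ $N(0,\sigma^2)$ variables $Y_j$. Let $\pi(\sigma)=\pr(\max_j|Y_j|>\tau)$. Uniformly for $1\le\sigma\le1+n^{-1/2}$, we have $\pi(\sigma)\sim1/\tau$ and $\dot\pi(\sigma)\sim\tau$. Since also $w(\theta_1)\to0$, the oracle property holds.

The function $\chi$ has slope at least one outside $[-\tau,\tau]$. Conditioning on all but one $Y_j$ and summing over $j$ gives
\[
\pr\Bigl(\max_j|Y_j|>\tau,\ \Bigl|\sum_j\chi(Y_j)\Bigr|\le1/n\Bigr)\le Kk\varphi(\tau)/n=O(1/n).
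\]
Also $\E\|A(\hat\theta-\theta)\|^2=O(\log n)$. So $1/2\le\hat\sigma\le2$ and $|\hat\theta_1-\theta_1|\le\log n$, except with probability $O(n^{-1}\log n)$. It follows that
\[
\pr(R_n\notin[-n,n])=\pi(\sigma)+O(n^{-1}\log n).
\]
The values at $\sigma=1$ and $\sigma=1+n^{-1/2}$ differ by $(1+o(1))\tau n^{-1/2}$, while the two models are contiguous. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Truncate the errors. By \eqref{bern}, (A.5) and (A.6), outside an event of probability $o(n^{-1/2})$, the maximum norms of $V(\ep)$, $C_{11}^{-1}A_1^\top\ep$ and $\tilde\theta-\theta$ are at most $K\Lambda_n^{1/2}$. Since $c_n\to0$, we have $\min_{j\in I}|\theta_j|\gg\tau\gg\Lambda_n^{1/2}$. With the true signs, therefore, $\|g-g_0\|\le Kc_n\Lambda_n^{1/2}$, and
\[
\|C_{11}^{-1/2}(g-g_0)\|=o(n^{-1/2}),\qquad\|C_{11}^{-1/2}g\|=o(1).
\]
By (A.5), $C_{11}^{-1}g$ and $C_{21}C_{11}^{-1}g$ then have maximum norm $o(1)$, while $w(\tilde\theta_j)\ge\tau$ on $I^c$. So \eqref{kkt} with $v=0$ satisfies the KKT conditions, with strict inequality on $I^c$, and it is the unique minimizer.

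Redefine $T^0(x)=L(x)-D_1C_{11}^{-1}g_0$. The treatment of the residual variance in Lemma \ref{reduce} gives
\[
\|R_n-R^0\|\le o(n^{-1/2})(1+\|R^0\|)
\]
outside an event of probability $o(n^{-1/2})$.

Lemma \ref{resid} applies, and $\|\hat\theta-\theta\|_\infty\le K\Lambda_n^{1/2}$ with probability tending to one. So the same argument applies to the bootstrap data divided by $\hat\sigma$, with $g$ replaced by $g^*/\hat\sigma$. The extra factor changes $C_{11}^{-1/2}g^*$ by only $o_p(n^{-1/2})$.

For the present $T^0$, Lemmas \ref{block}--\ref{anti} hold with $\rho=1$ and $\cH=\cH_0$, without any use of Lemmas \ref{few} and \ref{local}. Their proofs then need only the bounds on $\Sigma$ and on the entries of $A_1C_{11}^{-1}D_1^\top$ in (A.5). Two applications of Lemma \ref{anti} and one of \eqref{sw1} finish the proof.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
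\setlength{\parskip}{3pt}

Bally, V., Caramellino, L. and Poly, G. (2018). Convergence in distribution norms in the CLT for non identical distributed random variables. \textit{Electron. J. Probab.} \textbf{23}. arXiv:1606.01629.

Bentkus, V., G\"otze, F. and van Zwet, W. R. (1997). An Edgeworth expansion for symmetric statistics. \textit{Ann. Statist.} \textbf{25} 851--896.

Bhattacharya, R. N. and Ranga Rao, R. (1976). \textit{Normal Approximation and Asymptotic Expansions}. Wiley.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration Inequalities}. Oxford Univ. Press.

Chatterjee, A. and Lahiri, S. N. (2010). Asymptotic properties of the residual bootstrap for Lasso estimators. \textit{Proc. Amer. Math. Soc.} \textbf{138} 4497--4509.

Chatterjee, A. and Lahiri, S. N. (2011). Bootstrapping Lasso estimators. \textit{J. Amer. Statist. Assoc.} \textbf{106} 608--625.

Chatterjee, A. and Lahiri, S. N. (2013). Rates of convergence of the Adaptive LASSO estimators to the Oracle distribution and higher order refinements by the bootstrap. \textit{Ann. Statist.} \textbf{41} 1232--1259.

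Das, D., Chatterjee, A. and Lahiri, S. N. (2019). Higher order refinements by bootstrap in Lasso and other penalized regression methods. arXiv:1909.06649.

Das, D., Gregory, K. and Lahiri, S. N. (2019). Perturbation bootstrap in adaptive Lasso. \textit{Ann. Statist.} \textbf{47} 2080--2116.

Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. \textit{J. Amer. Statist. Assoc.} \textbf{96} 1348--1360.

Feller, W. (1971). \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.

Horowitz, J. L. and Rafi, A. (2023). Bootstrap based asymptotic refinements for high-dimensional nonlinear models. arXiv:2303.09680.

Leeb, H. and P\"otscher, B. M. (2006). Can one estimate the conditional distribution of post-model-selection estimators? \textit{Ann. Statist.} \textbf{34} 2554--2591.

P\"otscher, B. M. and Schneider, U. (2009). On the distribution of the adaptive LASSO estimator. \textit{J. Statist. Plann. Inference} \textbf{139} 2775--2790.

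Singh, K. (1981). On the asymptotic accuracy of Efron's bootstrap. \textit{Ann. Statist.} \textbf{9} 1187--1195.

Zaitsev, A. Yu. (1987). On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. \textit{Probab. Theory Related Fields} \textbf{74} 535--566.

Zou, H. (2006). The adaptive lasso and its oracle properties. \textit{J. Amer. Statist. Assoc.} \textbf{101} 1418--1429.

\endgroup
\end{document}
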